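# An Untunable Bound on Relaxion Monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In fivebrane realizations of the relaxion, the barriers that should stop the field have been argued to be exponentially small. That argument contains a free geometric coefficient, does not cover exponentially deep throats, and has the D7-branes that generate the barriers intersect the fivebrane. We show by example that the intersection can be absent, and we derive a bound that is free of all three limitations. Using K-semistability, we prove that every supersymmetric three-cycle in a Sasaki–Einstein five-manifold or orbifold obeys $\mathrm{Vol}(\Sigma_3)/2\pi^2\ge(\mathrm{Vol}(X_5)/\pi^3)^2$, and that the exponent is optimal. For an axion localized in a throat with Klebanov–Strassler tips of any depth, it follows that the relaxion can stop only if its winding number obeys $N<c_G\,\pi^3/\mathrm{Vol}(X_5)$, where $c_G$ is the dual Coxeter number of the confining group. For the conifold and all its orbifolds, $N<4c_G/3$. No tadpole constraint is used.

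## 1 Introduction

Can a well-chosen geometry stop a runaway relaxion? In the mechanism of Graham, Kaplan, and Rajendran [1], an axion scans the Higgs mass from the cutoff $M$ down to the weak scale $v$, where it is caught by barriers that grow with the Higgs vev. In the standard versions the scan takes $N\gtrsim(M/v)^4$ axion periods.

McAllister, Schwaller, Servant, Stout, and Westphal [2] embedded this mechanism in NS5-brane axion monodromy [3,4], where $N$ is a D3-brane charge stored in a warped throat. They found that the barriers are exponentially small, so that the relaxion does not stop. In this section we explain what their argument leaves open and state our results.

#### The Runaway Argument

The barriers of [2] come from a gauge theory on D7-branes wrapping a four-cycle $D$. Their height is proportional to $e^{-S/c_G}$, with $S=8\pi^2/g_{\rm YM}^2$. The constant $c_G$ is the dual Coxeter number in the case of gaugino condensation, and is at most of order $10^2$ in known examples. For a throat with background charge $N_{\rm D3}\gg N$, the estimate of [2] is

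$$S\simeq\gamma_{\rm bg}N_{\rm D3}+\gamma_{\rm br}N. \tag{1.1}$$

The first term comes from the ambient warping, and the second from backreaction of the monodromy charge.

#### Three Ways Out

A model builder could try to avoid the runaway in three ways.

1. **Make the four-cycle thin.** The coefficient $\gamma_{\rm bg}$ is proportional to the angular volume of $D$. A small value is regarded in [2] as a fine-tuning, but no lower bound is given.

2. **Make the throat deep.** The hierarchy computed in §4.2.3 of [2] contains a factor $(\ell_s/r_\cup)^4$, where $r_\cup$ is the radial position of the fivebrane. This factor is dropped by taking $r_\cup\gtrsim\ell_s$. But $r_\cup$ is an unwarped coordinate distance, and it is exponentially small in a long Klebanov–Strassler throat.

3. **Miss the fivebrane.** Both terms in (1.1) were estimated using the claim, in Appendix B of [2], that $D$ must intersect the fivebrane curve. We give a counterexample. In it $\gamma_{\rm br}$ can have either sign, or can vanish by symmetry.

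#### A Bound Without Free Coefficients

We will show that the second and third options do not rescue the relaxion, and that the first is limited by the volume of the base $X_5$ of the throat.

The main step is a theorem in Sasaki–Einstein geometry. If the cone over $\Sigma_3\subset X_5$ is holomorphic, then

$$\frac{\mathrm{Vol}(\Sigma_3)}{\mathrm{Vol}(S^3)}\ \ge\ \left(\frac{\mathrm{Vol}(X_5)}{\mathrm{Vol}(S^5)}\right)^2. \tag{1.2}$$

The base may be non-toric, irregular, or an orbifold, and $\Sigma_3$ may be singular.

The D7-branes can avoid the fivebranes, but they must cross the common neck of the throat that holds the fivebrane pair. If the neck is $\ell$ e-folds long, (1.2) gives

$$S\ \ge\ \kappa\,N_{\rm D3}\,\ell,\qquad \kappa\ge\frac{\mathrm{Vol}(X_5)}{\pi^3}, \tag{1.3}$$

for every holomorphic embedding. For the conifold and all its orbifolds, $\kappa\ge3/4$. When the fivebranes sit at Klebanov–Strassler tips, we find that stopping requires

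$$N<\frac{c_G}{\kappa}, \tag{1.4}$$

however deep the tips are and whatever the value of $\gamma_{\rm br}$.

The geometric inequalities are proved in full. The bound (1.4) also uses the leading-order supergravity description of the model, with inputs listed in §2 and §4.3.

#### Relation to Earlier Work

Warped volumes of particular conifold embeddings were computed in [5], and their dependence on D3-brane sources in [6,7]. Kim and McAllister [8] extended the backreaction problem to D7-brane monodromy. These works do not bound the warped volume over all embeddings and all throats.

For a divisor cut out by a single holomorphic function, the relevant lower bound is the Lichnerowicz bound of [9]. General divisors violate that bound, already on the conifold. To treat them we adapt the counting method that Fujita [10] and Liu [11] used to bound volumes of Fano varieties. We are not aware of an earlier statement of (1.2).

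#### Overview of the Paper

In §2 we define the model. In §3 we state the volume inequalities and test their sharpness, and in §4 we derive the bounds on the winding number. We discuss their scope in §5 and conclude in §6. Appendix A proves (1.2), Appendix B passes from conical to general embeddings, and Appendix C contains the counterexample.

## 2 Relaxions in a Bifurcated Throat

### 2.1 The throat

We work in Einstein frame, with $\ell_s=2\pi\sqrt{\alpha'}$, D3-brane tension $T_3=2\pi/\ell_s^4$, and metric

$$ds^2=e^{2A}dx^\mu dx_\mu+e^{-2A}\tilde g_{mn}dy^mdy^n. \tag{2.1}$$

The throat has a *core* $r<r_\cap$ and a *neck* $r_\cap<r<L$. The core contains two daughter throats, with an NS5-brane and an anti-NS5-brane on homologous curves at their tips. We set $e^A=1$ at $r=L$ and define $\ell\equiv\log(L/r_\cap)$.

The core carries net D3-brane charge $N_{\rm D3}$. Winding induces charges $\pm N$ on the fivebranes and leaves $N_{\rm D3}$ unchanged.

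We make three assumptions, each a precise form of one made in [2].

**(H1) The neck is conical.** Its metric is that of a Calabi–Yau cone $C$, namely $dr^2+r^2ds^2_{X_5}$, and

$$e^{-4A}\ge\frac{\ell_s^4N_{\rm D3}}{4\,\mathrm{Vol}(X_5)\,r^4},\qquad e^{4A_\cap}\ge e^{-4\ell}. \tag{2.2}$$

These are equalities for $AdS_5\times X_5$. They also hold in the cascading conifold, where the enclosed charge grows outward. We take $r_\cap$ large enough that the higher multipoles of the core are negligible in the neck.

**(H2) The axion is localized.** The class of the two-form $\omega$ that multiplies the axion in $C_2$ has a representative with compact support in the throat (cf. §4.2.7 of [2]).

**(H3) The gauge theory reaches the Higgs sector.** The D7-branes are probes wrapping an irreducible holomorphic four-cycle $D$ that extends to $r=L$. They couple to the axion through a closed worldvolume flux $F$, with $\int_D\omega\wedge F\neq0$.

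We assume nothing about the metric in the core.

### 2.2 Slope and barriers

The relaxion potential is

$$V=\bigl(M^2-gM(\phi_{\rm init}-\phi)\bigr)|h|^2+gM^3\phi+V_{\rm stop}(\phi,v), \tag{2.3}$$

where $V_{\rm stop}$ oscillates with period $f$. Let $\mu^4\equiv gM^3f$ be the energy per winding, and let $N$ be the initial winding number. In the linear regime each winding stores at least one redshifted D3-brane tension. Scanning the Higgs mass requires $Nf\ge M/g$. Thus

$$\mu^4\ge T_3\,e^{4A_\cup},\qquad N\mu^4\ge M^4. \tag{2.4}$$

We write the largest force exerted by the barriers as

$$\max f|\partial_\phi V_{\rm stop}|=P\,T_3\,e^{-S/c_G},\qquad S\ge\frac{2\pi}{\ell_s^4}\int_De^{-4A}\,d\mathrm{vol}_{\tilde g}. \tag{2.5}$$

The second relation is an inequality because supersymmetric flux adds a positive term to $S$. For $V_{\rm stop}=\Lambda_c^3v\cos(2\pi\phi/f)$ with $\Lambda_c^3\sim\ell_s^{-3}e^{-S/c_G}$, the prefactor is $P\sim v\ell_s\ll1$. Euclidean D3-branes correspond to $c_G=1$.

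The relaxion can stop only if

$$P\,T_3\,e^{-S/c_G}\ \ge\ \mu^4. \tag{2.6}$$

### 2.3 Barriers that ignore the monodromy charge

Consider the resolved cone over $\mathbb P^1\times\mathbb P^1$. Let the fivebranes wrap the second sphere at points $a_\pm$ of the first, and let $D$ be the divisor lying over a third point $w$.

In Appendix C we show that $D$ supports a supersymmetric flux that couples it to the axion, although it meets neither fivebrane. We also find that the induced charge dipole gives

$$\gamma_{\rm br}=\log\frac{\sin(\vartheta_-/2)}{\sin(\vartheta_+/2)}, \tag{2.7}$$

where $\vartheta_\pm$ is the angle between $w$ and $a_\pm$. This takes every real value, and it vanishes in a symmetric configuration.

Symmetric placement was proposed in [4] to protect the moduli potential. The example shows that it can also protect the barriers. A general runaway argument must therefore do without the factor $e^{-\gamma_{\rm br}N}$.

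## 3 Throat Zoology

### 3.1 How thin can a four-cycle be?

By a Calabi–Yau cone we mean a normal affine threefold $C$ with a Ricci-flat Kähler cone metric and a parallel holomorphic three-form $\Omega$, whose link $X_5$ is a manifold or an orbifold. A *conical surface* is an irreducible complex surface in $C$ that is invariant under dilations. Its link is a supersymmetric three-cycle $\Sigma_3$. A *ray* is the complex curve over a closed Reeb orbit $\Sigma_1$.

We normalize volumes by their flat-space values:

$$\Theta=\frac{\mathrm{Vol}(X_5)}{\pi^3},\qquad\theta=\frac{\mathrm{Vol}(\Sigma_3)}{2\pi^2},\qquad\lambda=\frac{\mathrm{Length}(\Sigma_1)}{2\pi}. \tag{3.1}$$

Each conical surface has a *normal degree* $\nu$, defined in Appendix A.4. For the cone over a smooth curve in a del Pezzo surface, $\nu$ is a positive multiple of the self-intersection of the curve.

**Theorem.** *In any Calabi–Yau cone:*

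1. *Every ray has $\lambda\ge\Theta$.*
2. *Every conical surface with $\nu\ge0$ has $\theta\ge\frac34\Theta$.*
3. *Every conical surface has $\theta\ge\Theta^2$.*

For quasi-regular cones, part 1 follows from Liu's inequality [11]. We prove all three parts in Appendix A.

We define the coefficient in (1.3) by

$$\kappa\equiv\inf\frac{\theta}{\Theta}\ \ge\ \Theta, \tag{3.2}$$

where the infimum is over the conical surfaces of $C$. In the dual field theory, $N_{\rm D3}\theta/\Theta$ is the dimension of the dibaryon obtained by wrapping a D3-brane on $\Sigma_3$ [12]. So the theorem also bounds dibaryon dimensions from below.

### 3.2 Examples and sharpness

**Flat space.** Here $\theta$ is the degree of the surface, so $\kappa=1$. Planes saturate part 3.

**The conifold.** Here $\Theta=16/27$. Every conical surface is the cone over a curve of bidegree $(p,q)$ in $\mathbb P^1\times\mathbb P^1$, and has $\theta=4(p+q)/9$ [12]. Thus $\kappa=3/4$, and the $(1,0)$ curve saturates part 2.

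**Orbifolds.** Let a finite group $\Gamma$ of holomorphic isometries preserve $\Omega$. A conical surface in $C/\Gamma$ lifts to a union of conical surfaces in $C$ with the same total $\theta/\Theta$. Hence $\kappa(C/\Gamma)\ge\kappa(C)$. In particular $\kappa\ge3/4$ for every orbifold of the conifold, including the one underlying the bifid throat of [13].

**Toric cones.** Mahler's inequality in the plane gives $\Theta\ge1/\chi$, where $\chi$ is the Euler number of a crepant resolution [14]. Therefore $\kappa\ge1/\chi$.

**Cones with thin divisors.** Consider the toric diagram with vertices

$$(0,0),\ (1,0),\ (1,1),\ (1-n,1+n),\ (-n,1+n),\ (-n,n),\qquad n\ge1.$$

A Ricci-flat cone metric exists [15]. Let $u_a=(1,\text{vertex}_a)$. The hexagon is centrally symmetric, so uniqueness of the volume-minimizing Reeb vector gives $b=3\bigl(1,\frac{1-n}{2},\frac{1+n}{2}\bigr)$. The formulas of [16] are

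$$\theta_a=\frac{\det(u_{a-1},u_a,u_{a+1})}{\det(b,u_{a-1},u_a)\det(b,u_a,u_{a+1})},\qquad\Theta=\frac13\sum_a\theta_a. \tag{3.3}$$

The vertex $(1,0)$ and its opposite have $\theta=4/[9(n+1)^2]$, and the other four have $\theta=2/[9(n+1)]$. It follows that

$$\Theta=\frac{8(n+2)}{27(n+1)^2},\qquad\kappa\le\frac{3}{2(n+2)}<\frac{81}{16}\,\Theta. \tag{3.4}$$

So there is no positive lower bound on $\kappa$ that is independent of the cone. As $\Theta\to0$, the exponent in part 3 is optimal, and its coefficient is optimal to within a factor of $81/16$.

## 4 Microphysical Bounds

### 4.1 Suppression from the neck

We first show that $D$ crosses the neck. The neck is topologically a product of $X_5$ with an interval. We can therefore slide the representative in (H2) down the neck until it is supported in the core, without changing its class. The coupling $\int_D\omega\wedge F$ depends only on that class, so it would vanish if $D$ missed the core. By (H3), $D$ then runs from the core to $r=L$.

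In the conical approximation the core shrinks to the apex of $C$, and $D$ passes through the apex. We prove in Appendix B that every such surface obeys

$$\int_{D\cap\{r_\cap<r<L\}}\frac{d\mathrm{vol}}{r^4}\ \ge\ 2\pi^2\kappa\,\Theta\,\ell. \tag{4.1}$$

We also show there that (4.1) holds, with relative error tending to zero, for necks that approach the cone. The core may therefore be resolved or deformed.

The rest of $D$ contributes positively to $S$. Combining (2.2), (2.5), and (4.1), we obtain

$$S\ \ge\ 2\pi\,\frac{N_{\rm D3}}{4\pi^3\Theta}\,2\pi^2\kappa\,\Theta\,\ell\ =\ \kappa\,N_{\rm D3}\,\ell. \tag{4.2}$$

Across the neck, the slope redshifts like an operator of dimension four. The barriers redshift like an operator of dimension at least $\kappa N_{\rm D3}/c_G$.

### 4.2 Arbitrary infrared geometry

Suppose only that the dipole does not exceed the charge of the throat, $N\le N_{\rm D3}$. This is weaker than the control condition of [2]. With $\beta\equiv\kappa\ell/c_G$, equations (2.4), (2.6), and (4.2) give

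$$\frac{M^4}{P\,T_3}\ \le\ Ne^{-\beta N}\ \le\ \frac{c_G}{e\,\kappa\,\ell}. \tag{4.3}$$

For a string-scale cutoff and $P\sim v\ell_s$, this reads $M/v\lesssim c_G/(\kappa\ell)$. It has the form found in §4.2.3 of [2], but the tunable coefficient and the condition on $r_\cup$ are gone.

For a lower cutoff we use $Ne^{-\beta N/2}\le2/(e\beta)$ in the first inequality of (4.3), and find

$$N\ \le\ \frac{2}{\beta}\,\log\frac{2P\,T_3}{e\beta M^4}. \tag{4.4}$$

Lowering the cutoff increases the allowed winding only logarithmically.

### 4.3 Klebanov–Strassler tips

Now let the anti-NS5-brane sit in a Klebanov–Strassler throat [17] with flux quanta $M_{\rm KS}$ and $K_{\rm KS}\ge1$. As in §4.2.8 of [2], we use the standard tip redshift [18] and the metastability bound of [19]:

$$e^{4A_\cup}=e^{4A_\cap}\exp\left(-\frac{8\pi K_{\rm KS}}{3g_sM_{\rm KS}}\right),\qquad N\le0.08\,M_{\rm KS}. \tag{4.5}$$

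Non-exponential factors in the redshift are absorbed into $P$, and we require only $P\le1$. The daughter throat is part of the core, so $N_{\rm D3}\ge M_{\rm KS}K_{\rm KS}$.

By (2.2), (2.4), and (4.2), the stopping condition (2.6) implies

$$\frac{\kappa\,M_{\rm KS}K_{\rm KS}\,\ell}{c_G}\ \le\ 4\ell+\frac{8\pi K_{\rm KS}}{3g_sM_{\rm KS}}. \tag{4.6}$$

Dividing by $K_{\rm KS}\ell$ and using (4.5), we arrive at our main physical result:

$$N\ \le\ 0.08\,\frac{c_G}{\kappa}\left(\frac{4}{K_{\rm KS}}+\frac{8\pi}{3\,g_sM_{\rm KS}\,\ell}\right). \tag{4.7}$$

Supergravity at the tip requires $g_sM_{\rm KS}\ge1$. If the neck is at least one e-fold long, the numerical factor in (4.7) is at most $0.08\,(4+8\pi/3)<1$. This gives (1.4), with the special cases in Table 1.

| Cone | Bound on $\kappa$ | Bound on winding |
|---|---|---|
| $\mathbb C^3/\Gamma$ | $\kappa\ge1$ | $N<c_G$ |
| Conifold and its orbifolds | $\kappa\ge3/4$ | $N<4c_G/3$ |
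| Any toric cone | $\kappa\ge1/\chi$ | $N<c_G\,\chi$ |
| Any Calabi–Yau cone | $\kappa\ge\Theta$ | $N<c_G\,\pi^3/\mathrm{Vol}(X_5)$ |

**Table 1.** Necessary conditions for stopping, valid for tips of any depth.

The depth drops out because lengthening the daughter throat requires more flux $K_{\rm KS}$. The added charge raises $S$, and for $N\ge c_G/\kappa$ the barriers fall faster than the slope.

For an orbifold of the conifold with $c_G\le100$, we find $N\le133$. A model with $N\gtrsim(M/v)^4$ then has a cutoff of at most a few times $v$. Conversely, reaching $N=10^8$ in a toric throat with $c_G\le100$ would require $\chi>10^6$.

The tadpole bound of [2] is $N_{\rm D3}\le75{,}852$, which together with their metastability estimate gives $N\lesssim22/\sqrt{g_s}$. That restriction is also strong, but it rests on the largest known Euler number of an elliptic fourfold. The bound (4.7) is local, and holds however much D3-brane charge the compactification can supply.

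### 4.4 Barriers from curves

The $C_2$ axion also couples to Euclidean D1-branes and wrapped D5-branes. Suppose that they wrap an irreducible holomorphic curve that extends to $r=L$ and has $\int\omega\ne0$. The argument of §4.1 shows that the curve crosses the neck. Appendix B and part 1 of the theorem then give $\int r^{-2}d\mathrm{vol}\ge2\pi\Theta\ell$, so that

$$S_{\rm D1}\ \ge\ \frac{2\pi}{\ell_s^2\sqrt{g_s}}\int e^{-2A}\,d\mathrm{vol}\ \ge\ 2\ell\sqrt{\frac{\pi\Theta N_{\rm D3}}{g_s}}. \tag{4.8}$$

These barriers are suppressed by a stretched exponential, again with a coefficient that no choice of embedding can reduce.

## 5 Discussion and Outlook

Our derivation works at leading order in $\alpha'$ and treats the D7-branes as holomorphic probes. It neglects supersymmetry breaking in the neck, though not at the tips. Within these approximations, a successful model must give up one of the assumptions of §2 or use a cone of very small volume.

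Localization of the axion is essential to the argument. It is motivated by the interaction energy of the fivebrane pair [20,2], but it is not a property of all throat axions. In the double throats of [21], for example, the axion extends through the bulk, and our argument would not force the D7-branes into a throat.

Gauge sectors that live entirely in the core, such as fractional branes at the bifurcation, violate (H3) and are not constrained. Neither are stopping mechanisms that use no barriers.

Finally, (3.4) shows that thin divisors exist. Their thinness is fixed by the discrete data of the singularity. Deciding which of these singularities fit into compact Calabi–Yau threefolds is a global question that we have not addressed.

## 6 Conclusions

We asked whether geometry can prevent the relaxion runaway found in [2]. A suitable four-cycle can avoid the fivebranes and cancel the leading effect of the monodromy charge. But if it links a localized axion to a Higgs sector outside the throat, it must cross the neck. There the Einstein condition on $X_5$ puts a lower bound on its warped volume, with the optimal dependence on $\mathrm{Vol}(X_5)$.

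For Klebanov–Strassler tips the result is $N<c_G/\kappa$. This condition does not depend on the embedding of the D7-branes, the depth of the tips, or the size of the tadpole.

## Appendix A: Proof of the Volume Inequalities

### A.1 Input from K-stability

Let $R$ be the ring of regular functions on $C$. A function has weight $w$ if $r\partial_rf=wf$. The Reeb flow for time $s$ then multiplies it by $e^{iws}$. The form $\Omega$ has weight 3. The ring $R$ is the direct sum of its weight spaces, and the number of independent functions of weight below $k$ is [16]

$$\tfrac16\Theta k^3+o(k^3). \tag{A.1}$$

Taking the lowest weight defines a valuation $\mathrm{wt}$ centered at the apex. It has log discrepancy 3 and normalized volume $27\Theta$. We use three published results.

**(a)** A Ricci-flat Kähler cone is K-semistable, and $\mathrm{wt}$ minimizes the normalized volume among valuations centered at the apex. The singularity need not be isolated. See [22] and Theorems 1.3 and 1.5 of [23].

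**(b)** A minimizer is a K-semistable valuation [24, §3]. Explicitly, let $\mathsf v$ be a valuation centered at the apex with finite log discrepancy $\mathsf A(\mathsf v)$, and let $\{f_i\}$ be a basis compatible with both $\mathsf v$ and $\mathrm{wt}$. Summing over $\mathrm{wt}(f_i)<k$,

$$\lim_{k\to\infty}\frac{\sum\mathsf v(f_i)}{\sum\mathrm{wt}(f_i)}\le\frac{\mathsf A(\mathsf v)}{3}. \tag{A.2}$$

**(c)** A singular klt point of a threefold has normalized volume at most 16 [25, Theorem 1.3]. So $\Theta\le16/27$ unless the apex is smooth. In the smooth case $\Theta=1$, and $C$ is flat by Bishop's theorem.

### A.2 A counting inequality

Let $Z$ be a conical surface or a ray, of codimension $d=1$ or $d=2$ respectively. Let $\mathrm{ord}_Z$ be the order of vanishing along $Z$, measured in a uniformizing chart if $Z$ consists of orbifold points. The local groups preserve $\Omega$, so they contain no reflections, and $\mathsf A(\mathrm{ord}_Z)=d$.

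For a sum of weight components, define the valuation

$$\mathsf v\Bigl(\sum_wf_w\Bigr)=\min_w\,(w+\mathrm{ord}_Zf_w).$$

It is centered at the apex, and the standard twisting formula gives $\mathsf A(\mathsf v)=3+d$. To check this, choose homogeneous $x_1,x_2,x_3\in R$ whose leading terms along $Z$ are algebraically independent. Both $\mathrm{ord}_Z$ and $\mathsf v$ are monomial in the $x_i$. By the ramification formula, the log discrepancy of each is its value on the rational function $\Omega/\bigwedge_id\log x_i$. This function has weight 3, so the two values differ by 3.

In each weight space, choose a basis adapted to the filtration by $\mathrm{ord}_Z$. Then (A.2) becomes

$$\lim_{k\to\infty}\frac{\sum\mathrm{ord}_Z(f_i)}{\sum\mathrm{wt}(f_i)}\le\frac d3. \tag{A.3}$$

By (A.1), the window of weights $(k,(1+\epsilon)k]$ contains $\frac12\Theta\epsilon k^3(1+O(\epsilon))+o(k^3)$ basis elements. Suppose that the number of them with $\mathrm{ord}_Z<tk$ is at most

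$$\tfrac12\Theta\epsilon k^3\bigl(G(t)+O(\epsilon)\bigr)+o(k^3), \tag{A.4}$$

where $G$ is continuous and the $O(\epsilon)$ term is uniform for bounded $t$. We claim that

$$\int_0^\infty\bigl(1-G(t)\bigr)_+\,dt\ \le\ \frac d3, \tag{A.5}$$

with $x_+=\max(x,0)$.

Within one window, $\sum\mathrm{ord}_Z=k\int_0^\infty\#\{\mathrm{ord}_Z\ge tk\}\,dt$. Fix $T$ and keep only $t\le T$. By (A.4) and Fatou's lemma, in every sufficiently high window

$$\frac{\sum\mathrm{ord}_Z}{\sum\mathrm{wt}}\ \ge\ \int_0^T(1-G)_+\,dt-O(\epsilon).$$

Summing over consecutive windows and comparing with (A.3), we obtain (A.5) on taking $\epsilon\to0$ and then $T\to\infty$.

### A.3 Rays

Let $Z$ be a ray whose Reeb period is $2\pi\lambda$, and fix a point $p\in Z$ other than the apex. Suppose that $f$ has weight $w$ and vanishes to order at least $j$ along $Z$. Its $j$-th normal derivative at $p$ lies in $\mathrm{Sym}^jN_p^*$, which has dimension $j+1$. If this derivative vanishes at $p$, homogeneity makes it vanish along all of $Z$.

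The Reeb flow for time $2\pi\lambda$ fixes $p$. After lifting to the chart, it acts linearly on $\mathrm{Sym}^jN_p^*$, and the derivative of $f$ lies in the eigenspace with eigenvalue $e^{2\pi i\lambda w}$. Each of the $j+1$ eigenvalues therefore allows only an arithmetic progression of weights, with spacing $1/\lambda$.

So a window contains at most $(j+1)(\lambda\epsilon k+1)$ basis elements of order exactly $j$. Summing over $j<tk$ gives (A.4) with $G(t)=\lambda t^2/\Theta$. Then (A.5) reads $\frac23\sqrt{\Theta/\lambda}\le\frac23$. This proves part 1.

### A.4 Conical surfaces

Let $Z$ be a conical surface, with normalization $\tilde Z$. The singularities of $\tilde Z$ are isolated and invariant under dilations, so $\tilde Z$ is smooth away from its apex.

**Leading terms.** At a generic point let $z=0$ define $Z$, and write $\Omega=dz\wedge\varpi$. For $f=z^jf_j$ of weight $w$, define

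$$\sigma(f)=f_j\,\varpi^{-j}\big|_Z.$$

This is independent of the choice of $z$. It is a section of $K_{\tilde Z}^{-j}$ of weight $w-3j$, and it vanishes identically only if $\mathrm{ord}_Zf>j$.

The section $\sigma(f)$ is holomorphic on $\tilde Z$ away from the apex. Indeed, on the normalization of a hypersurface the Poincaré residue $\varpi$ has poles along the conductor and no zeros, so $\varpi^{-1}$ is holomorphic. At orbifold points we apply this fact in the chart. Descent through a branched cover $y=x^m$ creates no poles, because $\partial_x=mx^{m-1}\partial_y$.

The number of basis elements of weight $w$ and order $j$ is therefore at most the number of independent sections of $K_{\tilde Z}^{-j}$ of weight $w-3j$. We count these in two cases.

**Case I: the Reeb flow on $Z$ is not periodic.** Its closure is then a two-torus, and $\tilde Z$ is an affine toric surface. Thus $\tilde Z=\mathbb C^2/\mathbb Z_m$, where $\mathbb Z_m$ acts freely away from the origin and the coordinates $x,y$ have weights $w_1,w_2>0$.

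The two axes have Reeb periods $2\pi\lambda_i$, with $\lambda_i=1/(mw_i)$. A Sasakian volume depends only on the Reeb vector [16], so

$$\theta=\frac1{mw_1w_2}=m\lambda_1\lambda_2.\qquad\text{We define}\quad\nu\equiv\theta\,(3-w_1-w_2). \tag{A.6}$$

The sections are spanned by $x^ay^b(\partial_x\wedge\partial_y)^j$, with $(a,b)$ non-negative and in one coset of a sublattice of index $m$. The weight condition is $aw_1+bw_2=w-j\nu/\theta$. The number of such pairs with $aw_1+bw_2\le U$ is $\frac12\theta U_+^2+O(1+U_+)$, uniformly in the coset.

**Case II: the flow is periodic, with generic period $2\pi\lambda$.** Then $\tilde Z$ is the cone associated with an orbifold line bundle $\mathcal L$, of degree $e>0$, over an orbifold curve $B$ [26]. Let $B$ have genus $g_B$ and cone points of orders $m_i$, and set $\chi_B=2-2g_B-\sum_i(1-1/m_i)$.

The orbits over the cone points have periods $2\pi\lambda/m_i$. The degree $e$ is an integer multiple of $1/\mathrm{lcm}(m_i)$. The link has volume $\frac12(2\pi\lambda)^2e$, so

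$$\theta=\lambda^2e.\qquad\text{We define}\quad\nu\equiv3\theta-\lambda\chi_B. \tag{A.7}$$

Wedging with the Euler vector field identifies $K_{\tilde Z}^{-1}$ with the pullback of $T_B$. Sections of weight $w-3j$ therefore exist only when $n=\lambda(w-3j)$ is an integer, and they are sections of $\mathcal L^n\otimes T_B^j$. This bundle has degree $ne+j\chi_B=(\theta w-\nu j)/\lambda$. It has at most $(\theta w-\nu j)_+/\lambda+1$ independent sections, and the allowed weights are spaced by $1/\lambda$.

**The count.** In both cases, for $j=O(k)$, a window contains at most

$$\epsilon k\,\bigl(\theta(1+\epsilon)k-\nu j\bigr)_++O(k)$$

basis elements of order $j$. Summing over $j<tk$ gives (A.4) with

$$G(t)=\frac2\Theta\int_0^t(\theta-\nu s)_+\,ds. \tag{A.8}$$

If $\nu\ge0$, then $G(t)\le2\theta t/\Theta$, and (A.5) gives $\Theta/(4\theta)\le1/3$. This proves part 2.

### A.5 Completion of the proof

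If $C$ is flat, $\theta$ is a positive integer and part 3 holds. Otherwise $\Theta\le16/27<3/4$, so for $\nu\ge0$ part 3 follows from part 2. It remains to treat $\nu<0$.

A closed orbit in $\tilde Z$ maps to a closed orbit in $C$ whose period is no longer. Part 1 therefore also bounds the periods of orbits in $\tilde Z$. In Case I this gives at once

$$\theta=m\lambda_1\lambda_2\ge\Theta^2.$$

In Case II, let $m_*$ be the largest of the $m_i$, with $m_*=1$ if there are no cone points. Part 1 gives $\lambda\ge m_*\Theta$, and so

$$\theta=\lambda^2e\ \ge\ \frac{m_*^2}{\mathrm{lcm}(m_i)}\,\Theta^2. \tag{A.9}$$

Now $\nu<0$ forces $\chi_B>0$. Hence $B$ has genus zero, and it has either at most two cone points, or three of orders $(2,2,m)$, $(2,3,3)$, $(2,3,4)$, or $(2,3,5)$. In every case but the last, $\mathrm{lcm}(m_i)\le m_*^2$, and (A.9) proves the claim.

For $(2,3,5)$ we have $\chi_B=1/30$ and $e\ge1/30$. Suppose that $\theta<\Theta^2$. Then $\lambda<\sqrt{30}\,\Theta$, and so $\lambda\chi_B<\Theta/5$. Since $3\theta+|\nu|=\lambda\chi_B$, we have $\theta<\Theta/15$ and $|\nu|<\Theta/5$. For $0\le t\le1$, equation (A.8) gives

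$$G(t)=\frac{2\theta t+|\nu|t^2}{\Theta}\le\frac2{15}+\frac15=\frac13.$$

The integral in (A.5) is then at least $2/3$, whereas $d/3=1/3$. This contradiction proves part 3. ∎

## Appendix B: General Embeddings

### B.1 Monotonicity

We adapt Lelong's monotonicity argument to $C$. Let $D$ be a complex surface in $\{r<L\}$ that contains the apex, and define

$$\mathcal V(\rho)=\mathrm{Vol}(D\cap\{r<\rho\}),\qquad\Phi(\rho)=\rho\int_{D\cap\{r=\rho\}}|\nabla^Dr|.$$

On a cone the Hessian of $r^2/2$ is the metric. Since $D$ is minimal, the divergence theorem gives

$$4\,\mathrm{Vol}(D\cap\{a<r<b\})=\Phi(b)-\Phi(a).$$

Thus $\mathcal V$ is finite and $\Phi$ is increasing. The coarea formula gives $\mathcal V'\ge\Phi/\rho$, so finiteness of $\mathcal V$ forces $\Phi(0^+)=0$. It follows that $4\mathcal V=\Phi\le\rho\mathcal V'$. Hence $\mathcal V/\rho^4$ is non-decreasing, and it is constant only if $\partial_r$ is tangent to $D$.

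Now magnify $D$ about the apex. The magnified surfaces have locally bounded volume. By Bishop's compactness theorem a subsequence converges, together with its volumes, to a complex surface $D_0$ with multiplicities. The limit is non-empty because $D$ meets every small level set of $r$.

The ratio $\mathcal V/\rho^4$ is constant on $D_0$. So $D_0$ is invariant under dilations and, being complex, under the Reeb flow. Its ideal is then generated by homogeneous functions, and its components are conical surfaces. Each has $\theta\ge\kappa\Theta$. Monotonicity now gives $\mathcal V(\rho)\ge\frac{\pi^2}{2}\kappa\Theta\rho^4$ on $D$, and therefore

$$\int_a^b\frac{d\mathcal V}{\rho^4}\ \ge\ \int_a^b\frac{4\mathcal V}{\rho^5}\,d\rho\ \ge\ 2\pi^2\kappa\,\Theta\log\frac ba. \tag{B.1}$$

This is (4.1).

For a complex curve the same argument applies with the exponent 4 replaced by 2. The limit is a union of rays, and part 1 of the theorem gives $\int r^{-2}d\mathrm{vol}\ge2\pi\Theta\log(b/a)$.

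### B.2 Nearly conical necks

Consider Kähler structures on $\{\rho_n<r<1\}$, with $\rho_n\to0$, that converge smoothly on compact sets to that of $C$. Let $D_n$ be closed complex surfaces for these structures, each meeting every level set of $r$. We claim that for $0<a<b<1$, the lower limit of $\int_{D_n\cap\{a<r<b\}}r^{-4}d\mathrm{vol}$ is at least the right side of (B.1).

Pass to a subsequence that realizes the lower limit, which we may assume is finite. Fix $0<a'<a<b'<b''<b$. Let $\varphi$ be a smooth convex non-decreasing function of $r^2$ that vanishes for $r\le a'/2$ and has unit slope for $r\ge a'$. For large $n$, it is plurisubharmonic on $r\le b''$, and uniformly strictly so on $a'\le r\le b''$.

Let $\eta\ge0$ be a cutoff equal to 1 for $r\le b'$ and to 0 for $r\ge b''$. Stokes' theorem gives

$$\int_{D_n}\eta\,(dd^c\varphi)^2=\int_{D_n}\varphi\,dd^c\eta\wedge dd^c\varphi.$$

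The right side is controlled by the volume in $b'<r<b''$, which is bounded. The left side controls the volume in $a'<r<b'$. So the $D_n$ have locally bounded volume throughout $0<r<b$.

A subsequence converges to a closed positive integral current, which by King's theorem [27] is a complex surface with multiplicities. The uniform local lower bound on the volumes of complex surfaces ensures that the limit meets every level set. It extends through the apex by the Remmert–Stein theorem. Applying (B.1) to the limit, and using lower semicontinuity of volume, proves the claim.

## Appendix C: A Coupled Divisor That Misses the Fivebranes

### C.1 The geometry

Let $X$ be the canonical bundle over $E=\mathbb P^1\times\mathbb P^1$, with a Ricci-flat Kähler metric invariant under $SU(2)\times SU(2)\times U(1)$ [28]. Its asymptotic cone is a $\mathbb Z_2$ orbifold of the conifold.

Take $\omega$ to be Poincaré dual to the zero section $E$, so that (H2) holds. The curves $\Sigma_\pm=\{a_\pm\}\times\mathbb P^1\subset E$ are holomorphic and homologous, with $\int_{\Sigma_\pm}\omega=-2$. Let $D$ be the restriction of the bundle to $\{w\}\times\mathbb P^1$, where $w\ne a_\pm$. Then $D$ is disjoint from both curves.

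By symmetry, the Kähler form on $D$ is $J=d(x\alpha)$. Here $\alpha$ is the invariant connection form, normalized so that $d\alpha=\omega_2$ is the unit-area form on the sphere, and $x\ge x_0>0$ is a radial coordinate. Define

$$F=d\left(\frac{x_0}{x}\,\alpha\right)=\frac{x_0}{x}\,\omega_2-\frac{x_0}{x^2}\,dx\wedge\alpha. \tag{C.1}$$

This differs from $\omega_2$ by the derivative of the smooth form $(x_0/x-1)\alpha$, so it is smooth and has unit period. It is square-integrable and of type $(1,1)$. Since $J=x\,\omega_2+dx\wedge\alpha$, it also obeys $F\wedge J=0$, and so is supersymmetric. The axion coupling is

$$\int_D\omega\wedge F=\int_{D\cap E}F=1.$$

The same phenomenon occurs in a compact threefold. In the smooth Weierstrass fibration over $E$, the divisor over $\{w\}\times\mathbb P^1$ is an elliptic K3 surface, with section $s=D\cap E$ and fiber $\mathcal E$. Choose $\mathrm{vol}(\mathcal E)=n\,\mathrm{vol}(s)$ for a positive integer $n$. The $(1,1)$ flux $F=ns-\mathcal E$ is then primitive, and its coupling is $F\cdot s=-2n-1\neq0$.

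Appendix B of [2] treats the dual of the flux as an effective curve, and reads a relation in homology as a decomposition of that curve into components. But a nonzero primitive class has degree zero and cannot be effective, and homologous holomorphic curves can be disjoint. Our examples do not include an orientifold or tadpole cancellation, neither of which enters that argument.

### C.2 The response to the dipole

We use the Green's function method of [6]. Let $\vartheta$ be the polar angle on the first sphere, measured from $w$, and let $z$ be the stereographic coordinate with $|z|=\tan(\vartheta/2)$. Then

$$\log\sin(\vartheta/2)=\log|z|-\tfrac12\log(1+|z|^2).$$

The Laplacian of the first term is $2\pi\delta_D$. The Laplacian of the second is proportional to the trace of the pulled-back Fubini–Study form. By symmetry this trace is a smooth radial function, and it is of order $r^{-2}$ at infinity. It can therefore be canceled by the Laplacian of a smooth radial function $\psi=O(\log r)$:

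$$u\equiv-\log\sin(\vartheta/2)+\psi,\qquad-\tilde\nabla^2u=2\pi\delta_D. \tag{C.2}$$

The coefficient $\gamma_{\rm br}$ measures the part of the backreaction that is not redshifted, namely that of the charge. We neglect the supersymmetry-breaking energy, whose effect on distant D7-branes is suppressed by the tip warp factor [29]. The perturbation then obeys

$$-\tilde\nabla^2\,\delta e^{-4A}=\ell_s^4N(\delta_+-\delta_-),$$

where $\delta_\pm$ are unit charges spread over $\Sigma_\pm$.

The net charge is zero, so $\delta e^{-4A}$ falls as a power faster than $r^{-4}$, and Green's identity has no boundary term. Since $\psi$ is constant on $E$,

$$\delta S=\frac{2\pi}{\ell_s^4}\int_D\delta e^{-4A}=N\bigl(u|_{\Sigma_+}-u|_{\Sigma_-}\bigr)=N\log\frac{\sin(\vartheta_-/2)}{\sin(\vartheta_+/2)}.$$

This is (2.7). The divisor $D$ is asymptotic to the cone over a $(1,0)$ curve, so it also attains the minimal value $\theta/\Theta=3/4$.

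## References

[1] P. W. Graham, D. E. Kaplan, and S. Rajendran, *Cosmological Relaxation of the Electroweak Scale*, arXiv:1504.07551.

[2] L. McAllister, P. Schwaller, G. Servant, J. Stout, and A. Westphal, *Runaway Relaxion Monodromy*, arXiv:1610.05320.

[3] L. McAllister, E. Silverstein, and A. Westphal, *Gravity Waves and Linear Inflation from Axion Monodromy*, arXiv:0808.0706.

[4] R. Flauger, L. McAllister, E. Pajer, A. Westphal, and G. Xu, *Oscillations in the CMB from Axion Monodromy Inflation*, arXiv:0907.2916.

[5] D. Baumann, A. Dymarsky, I. R. Klebanov, and L. McAllister, *Towards an Explicit Model of D-brane Inflation*, arXiv:0706.0360.

[6] D. Baumann, A. Dymarsky, I. R. Klebanov, J. Maldacena, L. McAllister, and A. Murugan, *On D3-brane Potentials in Compactifications with Fluxes and Wrapped D-branes*, hep-th/0607050.

[7] L. Martucci, *Warped Kähler potentials and fluxes*, arXiv:1610.02403.

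[8] M. Kim and L. McAllister, *Monodromy Charge in D7-brane Inflation*, arXiv:1812.03532.

[9] J. P. Gauntlett, D. Martelli, J. Sparks, and S.-T. Yau, *Obstructions to the Existence of Sasaki–Einstein Metrics*, hep-th/0607080.

[10] K. Fujita, *Optimal bounds for the volumes of Kähler–Einstein Fano manifolds*, arXiv:1508.04578.

[11] Y. Liu, *The volume of singular Kähler–Einstein Fano varieties*, arXiv:1605.01034.

[12] S. S. Gubser and I. R. Klebanov, hep-th/9808075; C. P. Herzog and J. McKernan, *Dibaryon Spectroscopy*, hep-th/0305048.

[13] A. Retolaza, A. M. Uranga, and A. Westphal, *Bifid Throats for Axion Monodromy Inflation*, arXiv:1504.02103.

[14] Y.-H. He, R.-K. Seong, and S.-T. Yau, arXiv:1704.03462; J. Moraga and H. Süß, *Bounding toric singularities with normalized volume*, arXiv:2111.01738.

[15] A. Futaki, H. Ono, and G. Wang, math/0607586; R. J. Berman, *Conical Calabi–Yau metrics on toric affine varieties and convex cones*, arXiv:2005.07053.

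[16] D. Martelli, J. Sparks, and S.-T. Yau, hep-th/0503183; *Sasaki–Einstein Manifolds and Volume Minimisation*, hep-th/0603021.

[17] I. R. Klebanov and M. J. Strassler, hep-th/0007191.

[18] S. B. Giddings, S. Kachru, and J. Polchinski, *Hierarchies from Fluxes in String Compactifications*, hep-th/0105097.

[19] S. Kachru, J. Pearson, and H. Verlinde, hep-th/0112197.

[20] J. P. Conlon, *Brane-Antibrane Backreaction in Axion Monodromy Inflation*, arXiv:1110.6454.

[21] A. Hebecker, S. Leonhardt, J. Moritz, and A. Westphal, *Thraxions: Ultralight Throat Axions*, arXiv:1812.03999.

[22] T. C. Collins and G. Székelyhidi, *K-Semistability for irregular Sasakian manifolds*, arXiv:1204.2230.

[23] C. Li and C. Xu, *Stability of Valuations: Higher Rational Rank*, arXiv:1707.05561.

[24] C. Xu and Z. Zhuang, *Uniqueness of the minimizer of the normalized volume function*, arXiv:2005.08303.

[25] Y. Liu and C. Xu, *K-stability of cubic threefolds*, arXiv:1706.01933.

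[26] H. Pinkham, *Normal surface singularities with $\mathbb C^*$ action*, Math. Ann. **227** (1977) 183.

[27] J. R. King, *The currents defined by analytic varieties*, Acta Math. **127** (1971) 185.

[28] L. A. Pando Zayas and A. A. Tseytlin, *3-branes on spaces with $\mathbb R\times S^2\times S^3$ topology*, hep-th/0101043.

[29] S. Kachru, M. Kim, L. McAllister, and M. Zimet, *de Sitter Vacua from Ten Dimensions*, arXiv:1908.04788.
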